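\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PU}{\mathbf{PU}}
\newcommand{\Fred}{\mathbf{Fred}}
\newcommand{\HH}{\mathbf H}
\newcommand{\cs}{\check\sigma}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Twisted Riemann-Roch by descent]
{The Twisted Chern Character and Riemann-Roch Theorem by Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

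\begin{abstract}
We give a short proof of the Riemann-Roch theorem of Carey, Mickelsson and
Wang in twisted K-theory, for arbitrary twistings and for embeddings that need
not be K-oriented. The proof includes a construction of the twisted Chern
character, which descends from the ordinary Chern character on the total space
of the twisting bundle. The same idea yields differential twisted K-groups and
their exact sequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Riemann-Roch theorem of Atiyah and Hirzebruch \cite{AH} describes how the
Chern character behaves under push-forward. Carey, Mickelsson and Wang
\cite{CMW} extended it to twisted K-theory, where the push-forward computes
D-brane charges, in the course of developing differential twisted K-theory.
We shall deduce the twisted theorem, and the existence of the twisted Chern
character itself, from their untwisted counterparts.

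Throughout, $X$ and $Y$ are smooth manifolds, $\cH$ is an infinite dimensional
separable Hilbert space, and $\PU=U(\cH)/U(1)$ has the norm topology. A
twisting $\sigma$ is given by a smooth principal $\PU$-bundle $\pi:P\to X$. A
differential twisting $\cs$ adds a gerbe connection and a curving
$B\in\Omega^2(P)$, with $dB=\pi^*H$ for a closed $3$-form $H$ on $X$. The
twisted Chern character is a map
\[
\Ch_{\cs}:K^{*}(X,\sigma)\longrightarrow H^{*}(X,d-H).
\]
Now let $\cs$ be a differential twisting on $Y$, and let $f:X\to Y$ be a closed
embedding whose normal bundle $N$ is oriented and of even rank. The main
theorem \cite[Theorem 4.4]{CMW} states that
\begin{equation}\label{main}
\Ch_{\cs}(f_!a)\,\hat A(Y)
=f_*\bigl(\Ch_{f^*\cs+w_2(N)}(a)\,\hat A(X)\bigr)
\end{equation}
for all $a\in K^0_c(X,f^*\sigma+W_3(N))$.

In \cite{CMW} this is proved when $f$ is K-oriented and $[f^*\sigma]=0$, and the
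general case is left to the reader. Carey and Wang \cite{CW2} later proved the
general case by extending that approach, and Baraglia \cite{Bar} treated graded
gerbes. These proofs start from a twisted Chern character built out of spectral
cuts or connections on infinite rank bundles \cite{BCMMS,MS,CMW}. Atiyah and
Segal \cite{AS2} construct the character instead from a universal class on a
bundle of Fredholm operators over $K(\ZZ,3)$.

We need none of these constructions. A twisted class $a$ is an equivariant
Fredholm family on $P$, so it has an underlying ordinary class $\tilde a$ on
$P$. We define the twisted character by the equation
\[
e^{-B}\pi^*\Ch_{\cs}(a)=\ch(\tilde a).
\]
There is exactly one solution, because in degrees above $\dim X$ the ordinary
cohomology of $P$ is the twisted cohomology of $X$. To prove \eqref{main} we
pull back to the fibre product of the two $\PU$-bundles occurring in it. There
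the normal bundle has a tautological $Spin^c$ structure, and \eqref{main}
becomes the formula of Atiyah and Hirzebruch. The only other tools are the
Mayer-Vietoris sequence and the Leray-Hirsch theorem. In particular we need no
product formula for the twisted character and no computation of the character
of a twisted Thom class.

Several ingredients have precedents. Lemma \ref{high}, with the stack of
liftings in place of $P$, is due to Bunke, Schick and Spitzweck
\cite[Theorem 1.1 and \S1.3]{BSS}; we give a direct proof. Khorami \cite{Kh}
computes twisted K-homology from the K-homology of $P$. Formula \eqref{weight}
is \cite[Proposition 2.1]{AS2}. For finite rank gerbe modules, Tomoda
\cite{Tom} defines the character by a splitting principle. The contribution
here is to combine Lemma \ref{high} with the Leray-Hirsch theorem on fibre
products so as to obtain both the character and \eqref{main}.

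Section 2 fixes conventions. The proof of \eqref{main} occupies Sections 3.1 and
4, and uses no result of \cite{CMW}. In Section 3.2 we construct differential
twisted K-groups having the exact sequences of \cite[Theorems 3.5--3.7]{CMW}.
Our cocycles are not those of \cite{CMW}: they are cocycles in the style of
Hopkins and Singer \cite{HS} (compare \cite{BN}), taken on $P$ in a single
degree. In Section 5 we check that our character is the one given by the
spectral cut formula of \cite{CMW}.

\section{Preliminary notions}

\subsection{Twisted K-theory}

We follow \cite{AS1}. By Kuiper's theorem \cite{Kui}, $U(\cH)$ and $GL(\cH)$ are
contractible, so $\PU\simeq\CC P^\infty$.

A \emph{family of supports} $\cS$ on $X$ is a collection of closed sets, stable
under finite unions and passage to closed subsets, in which every member has a
closed neighbourhood that is also a member. We write the subscript $c$ for
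compact sets, and no subscript for all closed sets. The group
$K^0_\cS(X,\sigma)$ consists of homotopy classes of maps
\[
a:P\to\Fred(\cH),\qquad a(pg)=\hat g^{-1}a(p)\hat g,
\]
which are invertible over $X\setminus C$ for some $C\in\cS$. Here $\hat g$ is any
unitary lift of $g$. The group $K^{-j}_\cS(X,\sigma)$ is defined in the same way
on $X\times\RR^j$, with supports bounded in the $\RR^j$ direction. Forgetting
equivariance gives an ordinary class
\[
\tilde a\in K^{-j}(P,P|_{X\setminus C}).
\]
The map $a\mapsto\tilde a$ is additive. It commutes with pull-backs and with
multiplication by untwisted classes, in particular with Bott periodicity.

Choose a good cover $\{U_i\}$ and sections $\phi_i$ of $P$, with
$\phi_j=\phi_ig_{ij}$. Choose lifts $\hat g_{ij}$, so that
$\hat g_{ij}\hat g_{jk}=\sigma_{ijk}\hat g_{ik}$ for a $U(1)$-valued cocycle
$\sigma_{ijk}$. A \emph{twisted Hilbert bundle} consists of Hilbert bundles
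$E_i\to U_i$ and unitary maps $u_{ij}:E_j\to E_i$ with
$u_{ij}u_{jk}=\sigma_{ijk}u_{ik}$. We call $\sigma_{ijk}$ its \emph{defect}. After
stabilization every such bundle is isomorphic to $(\cH,\hat g_{ij})$. Hence
twisted classes are equally represented by Fredholm maps $\{a_i\}$ between
twisted Hilbert bundles. Products are given by the graded tensor product, under
which defects multiply.

\subsection{Geometry of bundle gerbes}

The lifting gerbe \cite{Mur} is the line bundle $L\to P\times_XP$ whose fibre at
$(p,pg)$ is $\CC\hat g$. Composition of operators gives it a product, and a gerbe
connection is a unitary connection on $L$ that respects this product. Write
$\pi_1,\pi_2$ for the two projections and $c_1$ for the Chern form. We normalize
the curving by
\[
\pi_2^*B-\pi_1^*B=c_1(L),\qquad dB=\pi^*H.
\]
The map $L\otimes\cH\to\cH$, $\hat g\otimes\xi\mapsto\hat g\xi$, intertwines
$a(pg)$ with $a(p)$. Therefore
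\begin{equation}\label{weight}
\pi_1^*\tilde a=L\otimes\pi_2^*\tilde a .
\end{equation}

The Deligne cocycle of $\cs$ is $(\sigma_{ijk},A_{ij},B_i)$, where
$\nabla\hat g_{ij}=A_{ij}\hat g_{ij}$ in $(\phi_i,\phi_j)^*L$ and $B_i=\phi_i^*B$.
Let $\ell_i\to P|_{U_i}$ be the line bundle with connection whose fibre at $p$ is
$L_{(\phi_i(\pi p),p)}$. The definitions give the following facts.
\begin{enumerate}
\item[(a)] Multiplication by $\hat g_{ij}$ gives maps $\ell_j\to\ell_i$. They have
defect $\sigma_{ijk}$ and shift the connection by $A_{ij}$.
\item[(b)] We have $c_1(\ell_i)=B-\pi^*B_i$. On a fibre of $P$ the circle bundle
of $\ell_i$ is $U(\cH)$, so $B$ restricts to a generator of $H^2(\PU;\RR)$.
\item[(c)] The class $\tilde a$ is obtained by gluing the families
$\ell_i^{-1}\otimes\pi^*a_i$. (Restrict the isomorphism \eqref{weight} to the
pairs $(\phi_i(\pi p),p)$.)
\end{enumerate}

Let $V\to X$ be an oriented Euclidean bundle of rank $2n$. Lift its transition
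functions to $s_{ij}:U_i\cap U_j\to Spin(2n)$, with
$s_{ij}s_{jk}=\epsilon_{ijk}s_{ik}$ and $\epsilon_{ijk}=\pm1$. Let
$\Delta=\Delta^+\oplus\Delta^-$ be the spin representation. The twisting
$\sigma+W_3(V)$ has transition functions $\hat g_{ij}\otimes s_{ij}$ on
$\cH\otimes\Delta$. As in \cite{CMW}, the Spin gerbe $w_2(V)$ carries the flat
connection and zero curving. Thus $\cs+w_2(V)$ has Deligne cocycle
\begin{equation}\label{sum}
(\sigma_{ijk}\epsilon_{ijk},\,A_{ij},\,B_i)
\end{equation}
and the same curvature $H$ as $\cs$.

\subsection{Ordinary cohomology and the Thom class}

Let $Z$ be a Banach manifold over $X$. We write $C^*_\cS(Z)$ for the real
cochains on smooth singular simplices that vanish over $X\setminus C$ for some
$C\in\cS$. We write $H^k_\cS(Z)$ for their cohomology and put
$\HH_\cS(Z)=\prod_kH^k_\cS(Z)$. Smooth simplices compute singular cohomology, by
the usual Mayer-Vietoris argument over convex charts. Real cohomology classes
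are detected on finite polyhedral pairs, so the usual identities for products of
closed forms, Chern forms and the ordinary Chern character $\ch$ hold on $Z$. We
never use a de Rham theorem on $Z$.

Suppose that $V$ has a $Spin^c$ structure with spinor bundle $S$, and let $c$ be
the first Chern class of its determinant line bundle. Clifford multiplication
defines the Thom class $\lambda_S\in K^0(V,V\setminus0)$. The classical formula
\cite{AH}, \cite[III.12 and Appendix D]{LM} is
\begin{equation}\label{thom}
\ch(\lambda_S)=U\,e^{c/2}\hat A(V)^{-1},
\end{equation}
where $U$ is the cohomological Thom class. We label the half-spin
representations so that no sign appears.

\section{Differential twisted K-theory}

\subsection{The twisted Chern character}

Put $D=d-H$. We write $\Omega^k_\cS(X)$ for the forms of the \emph{same parity}
as $k$ with support in $\cS$, and $H^k_\cS(X,D)$ for their cohomology. For such a
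form $\omega$ let
\[
\Phi_k(\omega)\in C^k_\cS(P)
\]
be the cochain that integrates the degree $k$ part of $e^{-B}\pi^*\omega$. Since
\[
d(e^{-B}\pi^*\omega)=e^{-B}\pi^*D\omega,
\]
we have $\delta\Phi_k=\Phi_{k+1}D$. Together the $\Phi_k$ define an
$H^*(X)$-linear map $\Phi:H^*_\cS(X,D)\to\HH_\cS(P)$.

\begin{lemma}\label{high}
For $k>\dim X$ the map $\Phi_k:H^k_\cS(X,D)\to H^k_\cS(P)$ is an isomorphism.
\end{lemma}

\begin{proof}
First ignore supports. On a contractible open set $W$ write $H=d\beta$.
Multiplication by $e^\beta$ carries $d$ to $D$, so $H^*(W,D)$ is one dimensional
and spanned by $e^\beta$. The space $P|_W$ is homotopy equivalent to its fibre,
so by (b) its cohomology is the polynomial ring on the class of $\beta-B$. As
$\Phi(e^\beta)=e^{\beta-B}$, the map $\Phi_k$ is an isomorphism over $W$ for all
$k\ge0$. The same then holds over a disjoint union of such sets.

Next let $W=W_1\cup\dots\cup W_r$, where the $W_i$ and all their intersections
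are disjoint unions of contractible open sets. Then $\Phi_k$ is an isomorphism
over $W$ for $k\ge r-1$. Indeed, by induction it is one in degrees $k-1$ and $k$
over $W'=W_1\cup\dots\cup W_{r-1}$, over $W_r$ and over $W'\cap W_r$. The five
lemma then applies to the two Mayer-Vietoris sequences.

Every manifold has such a cover by $\dim X+1$ sets. Triangulate it, and for each
$i$ take the union of the open stars, in the barycentric subdivision, of the
barycentres of the $i$-simplices. So $\Phi_k$ is an isomorphism for
$k\ge\dim X$, over $X$ and over each of its open subsets.

Finally, $\Phi_*$ maps the short exact sequence
\[
0\to\Omega^*_\cS(X)\to\Omega^*(X)\to
\varinjlim_{C\in\cS}\Omega^*(X\setminus C)\to0
\]
to the corresponding sequence of cochains on $P$. The five lemma gives the
result for $k>\dim X$.
\end{proof}

\begin{lemma}\label{LH}
Let $(P,B)$ and $(P',B')$ be differential twistings on $X$ with the same
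curvature. Then $u=B'-B$ is a closed form on $Z=P\times_XP'$, and $H^*_\cS(Z)$
is a free $H^*_\cS(P)$-module on $1,u,u^2,\dots$, in the sense that each class
is uniquely a finite sum $\sum_r u^r x_r$ with $x_r\in H^*_\cS(P)$. In
particular $\HH_\cS(P)\to\HH_\cS(Z)$ is injective.
\end{lemma}

\begin{proof}
We have $du=H-H=0$. By (b), the powers of $u$ restrict to a basis of the
cohomology of each fibre of $Z\to P$. Apply the Leray-Hirsch theorem
\cite[Theorem 4D.1]{Hat} over $P$ and over $P|_{X\setminus C}$, use the five
lemma, and pass to the limit over $C$.
\end{proof}

\begin{theorem}\label{chern}
For each $a\in K^{-j}_\cS(X,\sigma)$ there is a unique class
$\Ch_{\cs}(a)\in H^j_\cS(X,D)$ such that
\begin{equation}\label{def}
\Phi(\Ch_{\cs}(a))=\ch(\tilde a)\quad\text{in }\HH_\cS(P).
\end{equation}
The map $\Ch_{\cs}$ is additive. It commutes with pull-backs, with Bott
periodicity, and with extension by zero of compactly supported classes from an
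open subset.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{high}. For existence, take $k>\dim X$ with
$k\equiv j\pmod 2$. By Lemma \ref{high} there is a unique class $\omega_k$ such
that $x=\ch(\tilde a)-\Phi(\omega_k)$ has $x_k=0$, where $x_k$ is the component
of degree $k$.

Put $u=\pi_2^*B-\pi_1^*B=c_1(L)$ on $P\times_XP$. Then
\[
\pi_2^*x=e^{-u}\pi_1^*x.
\]
This holds for $\ch(\tilde a)$ by \eqref{weight}, and for $e^{-B}\pi^*\omega_k$ by
inspection. In degree $k$ it reads
\[
0=\sum_{r\ge0}\frac{(-u)^r}{r!}\,\pi_1^*x_{k-2r}.
\]
Lemma \ref{LH} gives $x_{k-2r}=0$ for all $r\ge0$. Hence $\omega_k=\omega_{k-2r}$
whenever $k-2r>\dim X$. So $\omega_k$ is independent of $k$, and it satisfies
\eqref{def} in every degree.

The remaining properties hold for $a\mapsto\ch(\tilde a)$ and are respected by
the injective map $\Phi$. For extension by zero, note that on $P$ it is the
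inverse of an excision isomorphism in both theories.
\end{proof}

\subsection{The differential groups}

This subsection is not needed for Section 4. Let $X$ be compact, and let
$\Gamma$ be the space of equivariant maps $P\to\Fred(\cH)$, based at the constant
map $1$. Then $K^{-j}(X,\sigma)=\pi_j(\Gamma)$. By periodicity we may take $j=2$
for the even theory and $j=3$ for the odd theory.

Let $\Lambda_*$ be the integral chain complex of those singular simplices in
$\Gamma$ whose $(j-1)$-skeleton maps to the base point. By the Hurewicz theorem,
and since $j\ge2$,
\begin{equation}\label{hur}
\pi_j(\Gamma)\cong H_j(\Lambda)\quad\text{and}\quad
\pi_{j+1}(\Gamma)\to H_{j+1}(\Lambda)\text{ is onto.}
\end{equation}
Fix $k>\dim X+1$ with $k\equiv j\pmod2$. Fix a real cocycle on $\Fred(\cH)$
representing the degree $k+j$ part of $\ch$, and pull it back by the evaluation
map $P\times\Gamma\to\Fred(\cH)$. The slant product with it gives homomorphisms
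\[
\kappa:\Lambda_m\to C^{k+j-m}(P).
\]
We choose their signs so that $\kappa\partial=\delta\kappa$ and so that, in
homology, $\kappa$ sends $a\in\pi_j(\Gamma)$ to $\ch(\tilde a)_k$. It then sends
$a\in\pi_{j+1}(\Gamma)$ to $\pm\ch(\tilde a)_{k-1}$.

\begin{definition}
A \emph{differential cocycle} is a triple
$(y,\omega,\eta)\in\Lambda_j\oplus\Omega^j(X)\oplus C^{k-1}(P)$ with
\[
\partial y=0,\qquad D\omega=0,\qquad \delta\eta=\Phi_k\omega-\kappa y.
\]
The abelian group $\check K^j(X,\cs)$ is the group of these triples modulo the
triples $(\partial z,0,\delta\xi-\kappa z)$, where $z\in\Lambda_{j+1}$ and
$\xi\in C^{k-2}(P)$. We set
\[
I[y,\omega,\eta]=[y],\qquad R[y,\omega,\eta]=\omega,\qquad
J\alpha=[0,D\alpha,\Phi_{k-1}\alpha]\quad(\alpha\in\Omega^{j-1}(X)).
\]
The map $R$ is the \emph{differential Chern character}, and its kernel is
denoted $K^{j-1}_{\RR/\ZZ}(X,\cs)$.
\end{definition}

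Let $\Omega^j_0(X)$ be the group of $D$-closed forms whose class lies in the
image of $\Ch_{\cs}$.

\begin{theorem}\label{diff}
We have $RJ=D$ and $[Rx]=\Ch_{\cs}(Ix)$, and the following sequences are exact:
\begin{gather*}
0\to K^{j-1}_{\RR/\ZZ}(X,\cs)\to\check K^j(X,\cs)
\xrightarrow{\ R\ }\Omega^j_0(X)\to0,\\
0\to\Omega^{j-1}(X)/\Omega^{j-1}_0(X)\xrightarrow{\ J\ }\check K^j(X,\cs)
\xrightarrow{\ I\ }K^j(X,\sigma)\to0 .
\end{gather*}
\end{theorem}

\begin{proof}
The identities $RJ=D$ and $IJ=0$ are immediate. Given a cycle $y$ and a
$D$-closed form $\omega$, a suitable $\eta$ exists exactly when
$\Phi_k[\omega]=\Phi_k\Ch_{\cs}[y]$, by \eqref{def}. By Lemma \ref{high} this
means $[\omega]=\Ch_{\cs}[y]$. Hence $[Rx]=\Ch_{\cs}(Ix)$, the map $I$ is onto,
and $R$ has image $\Omega_0^j(X)$.

A class in $\ker I$ has a representative $(0,\omega,\eta)$, and then
$\omega=D\alpha$ for some $\alpha$. The cochain $\eta-\Phi_{k-1}\alpha$ is a
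cocycle. By Lemma \ref{high} it is cohomologous to $\Phi_{k-1}\alpha'$ for some
$D$-closed $\alpha'$. So the class equals $J(\alpha+\alpha')$.

Lastly, $J\alpha=0$ if and only if $D\alpha=0$ and
$\Phi_{k-1}[\alpha]\in\kappa H_{j+1}(\Lambda)$. By \eqref{hur} and \eqref{def}
this subgroup is $\Phi_{k-1}\Ch_{\cs}K^{-j-1}(X,\sigma)$. By Lemma \ref{high} the
condition therefore says that $\alpha\in\Omega_0^{j-1}(X)$.
\end{proof}

\begin{remark}
The six-term sequences of \cite[Remark 3.8]{CMW} follow by a diagram chase. For
fixed $k$ the construction is natural for smooth maps between compact manifolds
of dimension less than $k-1$.

Moreover, any two groups satisfying Theorem \ref{diff} on a given $X$ are
isomorphic compatibly with $I$, $J$ and $R$, though not canonically. Indeed
$\Omega^{j-1}/\Omega^{j-1}_0$ is divisible, so the second sequence splits and
$R(\alpha,a)=D\alpha+r(a)$ for some homomorphism $r$. For two such groups,
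$r-r'=Dt$ with $t:K^j(X,\sigma)\to\Omega^{j-1}(X)$ additive, because $D$ has a
linear right inverse on its image. Then $(\alpha,a)\mapsto(\alpha+t(a),a)$ is the
required isomorphism.
\end{remark}

\section{Riemann-Roch theorem in twisted K-theory}

Let $f:X\to Y$ be a closed embedding with oriented normal bundle $N$ of rank
$2n$, and let $\cs$ be a differential twisting on $Y$. We first recall the two
push-forward maps \cite{CW1,CMW}.

Let $\iota:M\to Y$ be a tubular neighbourhood, identified with the total space
of $p:N\to X$, and put $V=p^*N$. Let $\mathfrak b$ be the family of closed
subsets of $M$ whose projection to $X$ is relatively compact. By the radial
homotopy, restriction to $X$ identifies $\mathfrak b$-supported classes on $M$
with compactly supported classes on $X$. This holds both in twisted K-theory and
in twisted cohomology, and we denote the inverses by $a\mapsto a^M$ and
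$\omega\mapsto\omega^M$. Explicitly, $\omega^M=e^\beta p^*\omega$, where
$\iota^*H=p^*f^*H+d\beta$ and $\beta|_X=0$. Naturality gives
$\Ch(a^M)=\Ch(a)^M$.

Let $U$ be a Thom form supported in the unit disc bundle. Clifford multiplication
by the tautological section of $V$ gives maps
$\lambda_i:\Delta^+\to\Delta^-$, invertible off $X$. Glued by the $s_{ij}$, they
form a twisted class $\lambda$ with defect $\epsilon_{ijk}$. Writing $\iota_!$ for
extension by zero, the push-forward maps are
\[
f_!a=\iota_!(a^M\lambda),\qquad f_*\omega=\iota_!(\omega^M U),
\]
for $a\in K^*_c(X,f^*\sigma+W_3(N))$ and $\omega\in H^*_c(X,d-f^*H)$. Since
$f^*\hat A(Y)=\hat A(X)\hat A(N)$, we have
\begin{equation}\label{proj}
\iota_!\bigl(\omega^M U\hat A(V)^{-1}\bigr)\,\hat A(Y)
=f_*\bigl(\omega\,\hat A(X)\bigr).
\end{equation}

We treat the K-oriented case first. Suppose that $N$ has a $Spin^c$ structure
with spinor bundle $S$ and canonical class $c_1(f)$. For
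$a\in K^*_c(X,f^*\sigma)$ one then sets $f_!a=\iota_!(a^M\lambda_{S^*})$. The dual
spinor bundle has canonical class $-c_1(f)$, and using it matches the convention
of \cite[Theorem 4.1]{CMW}. We do not assume that $[f^*\sigma]=0$.

\begin{theorem}\label{RR1}
If $N$ has a $Spin^c$ structure, then for all $a\in K^*_c(X,f^*\sigma)$
\[
\Ch_{\cs}(f_!a)\,\hat A(Y)
=f_*\bigl(\Ch_{f^*\cs}(a)\,e^{-c_1(f)/2}\hat A(X)\bigr).
\]
\end{theorem}

\begin{proof}
Put $b=a^M$. On $P|_M$ the class underlying $b\lambda_{S^*}$ is
$\tilde b\lambda_{S^*}$. By \eqref{def} and \eqref{thom} its Chern character is
$\Phi\bigl(\Ch(b)\,Ue^{-c_1(f)/2}\hat A(V)^{-1}\bigr)$. Theorem \ref{chern} gives
\[
\Ch(b\lambda_{S^*})=\Ch(b)\,Ue^{-c_1(f)/2}\hat A(V)^{-1}.
\]
Now apply $\iota_!$ and \eqref{proj}.
\end{proof}

In general $N$ has no $Spin^c$ structure, but it acquires one on a fibre
product.

\begin{theorem}\label{RR2}
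For all $a\in K^*_c(X,f^*\sigma+W_3(N))$,
\[
\Ch_{\cs}(f_!a)\,\hat A(Y)
=f_*\bigl(\Ch_{f^*\cs+w_2(N)}(a)\,\hat A(X)\bigr).
\]
\end{theorem}

\begin{proof}
Work over $M$ and put $b=a^M$. Let $(P,B,\ell_i)$ belong to $\iota^*\cs$, and let
$(P',B',\ell'_i)$ belong to $\iota^*\cs+w_2(V)$. By \eqref{proj} and Theorem
\ref{chern} it suffices to prove that
\begin{equation}\label{goal}
\Ch(b\lambda)=\Ch(b)\,U\hat A(V)^{-1}\quad\text{in }H^*_c(M,D).
\end{equation}

On $Z=P\times_MP'$ consider the line bundles $m_i=\ell'_i\otimes\ell_i^{-1}$. By (a)
and \eqref{sum}, the maps $m_j\to m_i$ preserve connections and have defect
$\epsilon_{ijk}$. By (b), $c_1(m_i)=B'-B$. Since $\epsilon_{ijk}^2=1$, the bundles
$m_i\otimes\Delta$ glue to the spinor bundle $S$ of a $Spin^c$ structure on the
pull-back of $V$ to $Z$. Its determinant line bundle is glued from the
$m_i^{\otimes2}$, and so has first Chern class $2[B'-B]$.

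By (c), the pull-back to $Z$ of $\widetilde{b\lambda}$ is glued from the families
\[
\ell_i^{-1}\otimes(b_i\,\lambda_i)
=\bigl((\ell_i')^{-1}\otimes b_i\bigr)\,(m_i\otimes\lambda_i).
\]
It is therefore the product $\tilde b\,\lambda_S$ of two untwisted classes. Using
\eqref{def} on $P$ and on $P'$, and then \eqref{thom}, we obtain in $\HH_c(Z)$
\begin{align*}
e^{-B}\Ch(b\lambda)&=\ch(\tilde b)\,\ch(\lambda_S)\\
&=\bigl(e^{-B'}\Ch(b)\bigr)\,U e^{B'-B}\hat A(V)^{-1}\\
&=e^{-B}\Ch(b)\,U\hat A(V)^{-1}.
\end{align*}
The two ends of this equation come from $\HH_c(P)$, and they are equal there by
Lemma \ref{LH}. Lemma \ref{high} now gives \eqref{goal}.
\end{proof}

\begin{remark}
The proof uses nothing about $(P',B')$ except its Deligne cocycle. Taking $V=0$
shows that $\Ch_{\cs}$ depends only on the Deligne cocycle of $\cs$.

Suppose that $X$ and $Y$ are oriented and $\cs=w_2(Y)$. Compatible spin lifts for
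$f^*TY=TX\oplus N$ satisfy $\epsilon^Y\epsilon^N=\epsilon^X$. Hence Theorem
\ref{RR2} becomes
\[
\Ch_{w_2(Y)}(f_!a)\,\hat A(Y)=f_*\bigl(\Ch_{w_2(X)}(a)\,\hat A(X)\bigr),
\]
which is the last assertion of \cite[Theorem 4.4]{CMW}.
\end{remark}

\begin{remark}
For any smooth map $f$ with $TX\oplus f^*TY$ oriented, the push-forward is
defined by factoring $f$ through a closed embedding $X\to Y\times\RR^m$ of even
codimension and then desuspending. Under $\ch$, desuspension is integration over
$\RR^m$, and $\Phi$ commutes with this integration. So $\Ch$ commutes with
desuspension, and Theorem \ref{RR2} holds for $f$.
\end{remark}

\section{Applications}

We finish by comparing $\Ch_{\cs}$ with other constructions. Here $X$ is compact,
as it is in the construction of \cite{CMW}.

\subsection{Uniqueness of the character}

\begin{proposition}\label{unique}
Let $a\in K^*(X,\sigma)$ and $\omega\in H^*(X,D)$. Suppose that
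\[
e^{-s^*B}(\pi s)^*\omega=\ch(s^*\tilde a)
\]
for every smooth map $s:Q\to P$ from a closed manifold. Then
$\omega=\Ch_{\cs}(a)$.
\end{proposition}

\begin{proof}
Every homology class of $P$ is carried by a finite polyhedron. That polyhedron
is a retract of a closed manifold $Q$, namely the double of a regular
neighbourhood in Euclidean space. The resulting map $Q\to P$ is homotopic to a
smooth one. Hence $\Phi(\omega)=\ch(\tilde a)$, and Theorem \ref{chern} applies.
\end{proof}

Thus $\Ch_{\cs}$ is the only natural character that equals $e^{s^*B}\ch$ whenever
the twisting has a section $s$.

\subsection{The spectral cut formula}

Represent $a\in K^1(X,\sigma)$ by a smooth family of self-adjoint Fredholm
operators on a twisted Hilbert bundle $\{E_i\}$. On a fine enough finite cover
there are spectral cuts $t_i$, lying in an interval about $0$ that is free of
essential spectrum. Let $\Pi_i$ be the spectral projection of $(t_i,\infty)$ over
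$U_i$. These projections commute, and their differences have finite rank. Let
$\{\rho_i\}$ be a subordinate partition of unity.

Choose unitary connections on the $E_j$ which the gluing maps shift by $A_{ij}$,
as in (a), and for which each $\Pi_i$ is parallel near $\operatorname{supp}\rho_i$.
Such connections exist locally, as direct sums over the joint eigenbundles of
the $\Pi_i$, and can be patched by a partition of unity. This choice makes the
spectral bundles additive as bundles with connection, as the construction in
\cite{CMW} requires. After shrinking $U_i$ we may assume that $\Pi_i$ is parallel
on $U_i$. If $F_j$ is the normalized curvature of $E_j$, the form of
\cite[\S3.1]{CMW} is
\[
\Theta|_{U_j}=\sum_i d\rho_i\wedge e^{B_j}\tr\bigl((\Pi_i-\Pi_j)e^{F_j}\bigr).
\]

\begin{proposition}
The form $\Theta$ is globally defined and $D$-closed, and it represents
$\Ch_{\cs}(a)$. In particular its class is independent of all the choices.
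\end{proposition}

\begin{proof}
The bundles $\ell_j^{-1}\otimes\pi^*E_j$ glue to a Hilbert bundle on $P$ with a
connection $\nabla$. By (b) its normalized curvature is $F=F_j+B_j-B$. Put
$h=\sum_i\rho_i\Pi_i$. Since $\sum_id\rho_i=0$, the form
$\nabla h=\sum_id\rho_i\,\Pi_i$ takes values in finite rank operators, and
\[
e^{-B}\pi^*\Theta=\tr(\nabla h\;e^F).
\]
The right side is independent of $j$, and it is closed because
$\nabla(\nabla h)=0$. This proves the first assertion.

Now pull back along a smooth map $s:Q\to P$ from a closed manifold. Modulo compact
operators, $h$ is the positive spectral projection of the family. So, with the
usual sign convention, $s^*\tilde a$ is the class of the unitary
$g=e^{2\pi\sqrt{-1}\,h}$ \cite{ASi}, and $g-1$ has finite rank. Its ordinary odd
Chern character is represented by the Chern-Simons form
\[
\frac1{2\pi\sqrt{-1}}\int_0^1\tr(Ae^{F_t})\,dt,\qquad A=g^{-1}\nabla g,
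\]
where $F_t$ is the normalized curvature of $\nabla+tA$. The $\Pi_i$ are parallel
and commute, so $A=2\pi\sqrt{-1}\,\nabla h$, $\nabla A=0$ and $A\wedge A=0$. Hence
$F_t=F$, and the Chern-Simons form equals $\tr(\nabla h\;e^F)$. Proposition
\ref{unique} completes the proof.
\end{proof}

The even character of \cite[\S3.1]{CMW} is obtained from the odd one by
suspension, so it also agrees with $\Ch_{\cs}$.

\end{document}
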